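\documentclass[12pt,oneside,reqno]{amsart}

\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{mathtools,amssymb,mathrsfs}
\usepackage{enumitem}
\setlist{itemsep=1pt,topsep=4pt}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}

\title[The optimal length of supersingular derived isogenies]{The optimal length of derived isogenies between supersingular abelian varieties}
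\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang, Li and Lu proved that any two supersingular abelian varieties of dimension $g\geq2$ are joined by a chain of twisted derived equivalences. Their chain has length $2g-2$.
We show that $\lceil\log_2 g\rceil$ equivalences always suffice, and that this number is optimal for every $g\geq 2$ and in every positive characteristic.
We also prove a bound that does not depend on the dimension, and we determine the exact number of equivalences needed to join a given supersingular abelian variety to the superspecial one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

By the work of Orlov and Polishchuk \cite{Orlov2002,Polishchuk1996}, the derived category of an abelian variety $X$ is governed by the symplectic abelian variety $X\times\widehat X$.
Many more equivalences appear once Brauer twists are allowed.
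Chains of twisted equivalences were studied by Huybrechts for K3 surfaces \cite{Huybrechts2019} and by Li and Zou for abelian surfaces \cite{LiZou}.
This paper is about the length of such chains.

\begin{definition}\label{def:distance}
Let $X$ and $Y$ be abelian varieties over a field $k$.
They are \emph{twisted derived equivalent} if there is a $k$-linear exact equivalence
\[
D^b(X,\alpha)\simeq D^b(Y,\beta)
\]
for some $\alpha\in\Br(X)$ and $\beta\in\Br(Y)$.
A \emph{derived isogeny of length $n$} from $X$ to $Y$ is a sequence of abelian varieties
\[
X\cong X_0,\ X_1,\ \ldots,\ X_n\cong Y
\]
in which consecutive terms are twisted derived equivalent.
We write $d(X,Y)$ for the least such $n\geq0$, and put $d(X,Y)=\infty$ if there is none.
\end{definition}

Over $\mathbb C$, Lane characterized twisted derived equivalence in terms of kernels of isogenies \cite{Lane2026}.
Over algebraically closed fields of characteristic zero, and in dimension at least two, Li, Lu and Tang showed that $d(X,Y)$ is finite exactly when there is an isogeny $X\to Y$ of square degree.
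They also showed that an isogeny of square degree prime to $p$ suffices in characteristic $p>2$ \cite[Theorems~1.6 and~1.7]{LLT}.

From now on, $k$ is algebraically closed of characteristic $p>0$, and $E$ is a supersingular elliptic curve over $k$.
Extending the case of surfaces treated in \cite{LiZou}, Jiang, Li and Lu proved that any two supersingular abelian varieties $X$ and $Y$ of dimension $g\geq2$ are derived isogenous \cite[Theorem~1.2]{JLL}.
Their proof splits off one elliptic curve at a time until it reaches $E^g$, and gives
\[
d(X,E^g)\leq g-1,\qquad d(X,Y)\leq 2g-2.
\]
Our main result is the optimal form of their theorem.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be supersingular abelian varieties over $k$ of dimension $g\geq2$. Then
\[
d(X,Y)\leq\lceil\log_2 g\rceil .
\]
Equality holds if $X$ has $a$-number one and $Y=E^g$.
In particular, the bound is attained for every $g\geq2$ and every $p$.
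\end{theorem}

Thus any two supersingular abelian surfaces are related by a single twisted derived equivalence, and the corresponding statement fails in every higher dimension.

Theorem~\ref{thm:main} follows from a finer estimate.
Define the \emph{superspecial length} $\ell(X)$ to be the least length of a filtration of $X[p^\infty]$ by $p$-divisible subgroups with superspecial graded pieces.
One has $1\leq\ell(X)\leq g$.
By Lemma~\ref{lem:height}, $\ell(X)-1$ is the least $h$ for which there is an isogeny from a superspecial abelian variety to $X$ whose kernel is killed by the $h$-th power of Frobenius.

\begin{theorem}\label{thm:two-sided}
Let $X$ and $Y$ be supersingular abelian varieties over $k$ of dimension $g\geq2$. Then
\[
\left|\log_2\frac{\ell(X)}{\ell(Y)}\right|
\ \leq\ d(X,Y)\ \leq\
\bigl\lceil\log_2\min\{g,\ \ell(X)+\ell(Y)-1\}\bigr\rceil .
\]
\end{theorem}

When $Y$ is superspecial, the two bounds determine the distance.

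\begin{corollary}\label{cor:superspecial}
Every supersingular abelian variety $X$ of dimension $g\geq2$ satisfies
\[
d(X,E^g)=\lceil\log_2\ell(X)\rceil .
\]
In particular, $X$ is twisted derived equivalent to $E^g$ if and only if it is a quotient of $E^g$ by a subgroup scheme of the Frobenius kernel.
\end{corollary}

If $\ell(X)=\ell(Y)=g$, the corollary shows that a chain from $X$ to $Y$ passing through $E^g$ has length at least $2\lceil\log_2g\rceil$.
So the chains in Theorem~\ref{thm:main} have to avoid $E^g$ in general.
The main idea is to take $X$ apart and to assemble $Y$ \emph{in the same steps}.
We describe supersingular abelian varieties by unipotent matrices, in such a way that a suitable class of chains of length $n$ is closed under termwise multiplication.
The product of a chain from $X$ to $E^g$ and a chain from $E^g$ to $Y$ is then a chain from $X$ to $Y$, still of length $n$.
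A fixed-point argument lets us index the matrices of $X$ and $Y$ compatibly.
The lower bounds come from the theorems of Olsson and Olander on automorphisms of gerbes.
Remark~\ref{rem:open} explains what is left open about individual pairs.

\subsection*{History and AI disclosure}
The use of abelian fibrations to construct supersingular derived isogenies is due to Jiang, Li and Lu \cite{JLL}, who apply a theorem of Bhatt \cite[Appendix]{KrashenLieblich2008}.
Proposition~\ref{prop:duality} allows a twist on both sides.
It is an instance of the duality for gerbes on torus fibrations of Donagi--Pantev, Arinkin and Ben-Bassat \cite{DonagiPantev,BenBassat}; see also \cite{HartliebShah}.
We include a proof that is valid in every characteristic.
The invariant $\ell$ is a variant of the minimal height of a $p$-divisible group; compare \cite{LiOort,NicoleVasiu}.
The indexing in Section~\ref{sec:proof} uses the reflected Gray code and the bit reversal familiar from the fast Fourier transform.
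The averaging argument in Lemma~\ref{lem:cutting} is borrowed from the theory of fair division with a secretive player; see \cite{Asada}.
This paper was prepared by an AI model.

\section{Preliminaries and notation}\label{sec:preliminaries}

\subsection{}
Let $W$ be the ring of Witt vectors of $k$, let $K=W[1/p]$, and let $\sigma$ be the Frobenius of $K$.
Dieudonn\'e modules are finite free over $W$.
We put $M_K=M\otimes_WK$, and we call a $W$-lattice in $M_K$ a \emph{Dieudonn\'e lattice} if it is stable under $F$ and $V$.
For two lattices in the same $K$-vector space, set
\[
[M:M']=\operatorname{length}\bigl(M/(M\cap M')\bigr)-\operatorname{length}\bigl(M'/(M\cap M')\bigr).
\]
The covariant Dieudonn\'e module of an abelian variety $X$ is denoted by $M_X$.
The functor $X\mapsto M_X$ preserves short exact sequences, and $M_{\widehat X}$ is the dual module $M_X^\vee$.

\subsection{}\label{sub:superspecial}
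Put $H=M_E$, $\mathcal O=\End(E)$ and $D=\mathcal O\otimes\mathbb Q_p$.
The quaternion division algebra $D$ is the endomorphism algebra of the isocrystal $H_K$, and $\mathcal O\otimes\mathbb Z_p$ is its maximal order.
We have $FH=VH$ and $V^2H=pH$.
The principal polarization of $E$ gives a perfect alternating pairing on $H$ such that
$\langle Fx,Fy\rangle=p\,\sigma\langle x,y\rangle$.

A Dieudonn\'e module $M$ of rank $2g$ is \emph{supersingular} if $M_K\cong H_K^g$.
In this case $[M:FM]=[M:VM]=g$.
The $a$-number of $M$ is
\[
a(M)=\dim_kM/(FM+VM),
\]
and $M$ is \emph{superspecial} if $a(M)=g$, that is, if $FM=VM$.
We write $a(X)=a(M_X)$.
An abelian variety with $a(X)=\dim X=g$ is a product of supersingular elliptic curves \cite{Oort1975}.
If $g\geq2$, it is isomorphic to $E^g$ \cite[Corollary~6.7]{Ogus1979}.
For every $g$, a superspecial Dieudonn\'e module of rank $2g$ is isomorphic to $H^g$.

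\subsection{}
For a supersingular Dieudonn\'e module $M$ of rank $2g$, let $\ell(M)$ be the least $\ell$ for which there is a filtration
\[
0=M_0\subset M_1\subset\cdots\subset M_\ell=M
\]
whose graded pieces are superspecial Dieudonn\'e modules.
Thus $\ell(X)=\ell(M_X)$.
Intersecting $M$ with a maximal flag of subisocrystals gives graded pieces of rank two, which are superspecial.
Hence $\ell(M)\leq g$.

\begin{lemma}\label{lem:height}
Let $M$ be supersingular and let $h\geq0$.
Then $\ell(M)\leq h+1$ if and only if there is a superspecial Dieudonn\'e lattice $S\subset M_K$ with
\[
F^hS\subset M\subset S.
\]
\end{lemma}

\begin{proof}
We use induction on $h$, the case $h=0$ being clear.
Let $h\geq1$.

Suppose that $\ell(M)\leq h+1$.
Choose $M'\subset M$ such that $M/M'$ is superspecial and $\ell(M')\leq h$.
By induction there is a superspecial $S'$ with $F^{h-1}S'\subset M'\subset S'$.
Put $S=M+F^{-1}S'$.
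Since $FM+M'=VM+M'$, we get
\[
FS=FM+S'=VM+S'=VS,\qquad F^hS=F^hM+F^{h-1}S'\subset M.
\]

Conversely, suppose that $F^hS\subset M\subset S$, and identify $S$ with $H^I$ for a finite set $I$.
Choose $J\subset I$ such that the image of $M$ in $S/FS\cong k^I$ projects isomorphically onto $k^J$.
The projection $M\to H^J$ is surjective modulo $F$, hence surjective because $F^2H=pH$.
By the choice of $J$, its kernel $M'$ lies in the superspecial module $S'=FH^{I\setminus J}$.
It also contains $F^{h-1}S'$.
By induction $\ell(M')\leq h$, so $\ell(M)\leq h+1$.
\end{proof}

\begin{lemma}\label{lem:invariants}
Let $0\to M'\to M\to M''\to0$ be an exact sequence of supersingular Dieudonn\'e modules, and let $f$ be either $\ell$ or $a$. Then
\[
\max\{f(M'),f(M'')\}\leq f(M)\leq f(M')+f(M''),\qquad f(M^\vee)=f(M).
\]
If $M$ has rank $2g$, then $a(M)\,\ell(M)\geq g$.
\end{lemma}

\begin{proof}
For $\ell$, subadditivity and invariance under duality follow from the definition.
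If $S\subset M_K$ is superspecial, then so are $S\cap M'_K$ and the image of $S$ in $M''_K$.
Lemma~\ref{lem:height} therefore gives the first inequality.

Both the kernel and the cokernel of $F$ on $M/VM$ have dimension $a(M)$.
The sequence remains exact modulo $V$, so the snake lemma gives the two inequalities for $a$.
The lattice dual to $FM^\vee+VM^\vee$ is $V^{-1}M\cap F^{-1}M$, and $V$ maps $(V^{-1}M\cap F^{-1}M)/M$ bijectively onto the kernel of $F$ on $M/VM$.
Thus $a(M^\vee)=a(M)$.

Finally, by the first inequality for $a$, a superspecial graded piece of a filtration of $M$ has rank at most $2a(M)$.
This gives the last assertion.
\end{proof}

\section{A twisted Fourier--Mukai transform}\label{sec:duality}

\subsection{}
Let $B$ be an abelian variety and let $P\to T$ be a $B$-torsor.
Translations act trivially on $\widehat B$, so $\Pic^0_{P/T}=\widehat B\times T$ canonically.
Given $\xi\in\widehat B(T)$, let $\mathscr G(P,\xi)$ be the stack whose objects over $T'\to T$ are the line bundles on $P\times_TT'$ with class $\xi$ in the relative Picard scheme.
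Since $P\to T$ has sections \'etale locally, this is a $\mathbb G_m$-gerbe over $T$.
If $T$ is a smooth variety, it defines a class in $\Br(T)=H^2_{\mathrm{\acute et}}(T,\mathbb G_m)$.
A line bundle of class $\xi$ on $P$ trivializes the gerbe.

\begin{proposition}\label{prop:duality}
Let $A_1\subset A_2\subset A$ be abelian varieties such that $\widehat{A_1}\cong A/A_2$.
Then $A/A_1$ and $\widehat{A_2}$ are twisted derived equivalent.
\end{proposition}

\begin{proof}
Put
\[
X=A/A_1,\qquad X'=\widehat{A_2},\qquad C=A_2/A_1,\qquad Z=A/A_2,
\]
and identify $Z$ with $\widehat{A_1}$.
Let $\pi:X\to Z$ be the projection and let $\pi':X'\to Z$ be restriction of line bundles.
These are smooth surjections with kernels $C$ and $\widehat C$.

The map $A\to X$ is an $A_1$-torsor, and $\pi$ is a point of $\widehat{A_1}(X)$.
The map $A\times_ZX'\to X'$ is an $A_2$-torsor, and $\mathrm{id}_{X'}$ is a point of $\widehat{A_2}(X')$.
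We obtain gerbes
\[
\mathscr X=\mathscr G(A,\pi),\qquad \mathscr X'=\mathscr G(A\times_ZX',\mathrm{id}_{X'})
\]
with classes $\alpha\in\Br(X)$ and $\alpha'\in\Br(X')$.

Let $Q=X\times_ZX'$, with projections $p_1$ and $p_2$.
The $A_1$-torsor $A\times_XQ$ embeds equivariantly in the $A_2$-torsor $A\times_ZQ$.
Let $L$ and $L'$ be local objects of $p_1^*\mathscr X$ and $p_2^*\mathscr X'$.
The restriction of $L'$ to $A\times_XQ$ has class $\pi'p_2=\pi p_1$, which is the class of $L$.
Hence $L'|_{A\times_XQ}\otimes L^{-1}$ is pulled back from the base, and its direct image is a line bundle $\mathcal K_{L,L'}$.
This construction is functorial, of weight $-1$ in $L$ and weight $1$ in $L'$.
It therefore defines a $(p_2^*\alpha'-p_1^*\alpha)$-twisted line bundle $\mathcal K$ on $Q$, and a functor
\[
\Phi=\mathbf Rp_{2*}\bigl(p_1^*(-)\otimes\mathcal K\bigr):D^b(X,\alpha)\longrightarrow D^b(X',\alpha').
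\]
By Grothendieck duality, $\Phi$ has the right adjoint
\[
\mathbf Rp_{1*}\bigl(p_2^*(-)\otimes\omega_{Q/X'}\otimes\mathcal K^{-1}\bigr)[\dim C].
\]
The two functors, the unit and the counit commute with \'etale base change on $Z$.
It is thus enough to show that $\Phi$ is an equivalence over an \'etale cover $T\to Z$.

Choose $T$ so that $A\to Z$ and $X'\to Z$ acquire sections $s$ and $s'$.
They give identifications
\[
A_T=A_2\times T,\qquad X_T=C\times T,\qquad X'_T=\widehat C\times T.
\]
Let $L_0$ be a line bundle on $A_2\times T$ of class $s'\in\widehat{A_2}(T)$.
On the $A_1$-torsor $A_T\to X_T$, its class is the pullback of $\pi's'$, which is $\pi$.
So $L_0$ trivializes $\mathscr X$ over $X_T$.
Let $q:A_2\to C$ be the projection and let $\mathcal P$ be the Poincar\'e bundle on $C\times\widehat C$.
The line bundle $L_0\otimes(q\times1)^*\mathcal P$ on $A_2\times\widehat C\times T$ has class $(\xi,t)\mapsto s'(t)+\widehat q(\xi)$, so it trivializes $\mathscr X'$ over $X'_T$.
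In these trivializations, $\mathcal K$ is the pullback of $\mathcal P$ to $Q_T=C\times\widehat C\times T$.
Thus $\Phi$ becomes the Fourier--Mukai transform of the abelian scheme $C\times T\to T$, which is an equivalence \cite[Theorem~1.1]{Mukai1987}.
\end{proof}

\section{Triangular models of supersingular abelian varieties}\label{sec:models}

\subsection{}
Let $I$ be a finite set and let $M\subset H_K^I$ be a Dieudonn\'e lattice.
By Dieudonn\'e theory, there is a unique abelian variety $A(M)$ with a $p$-power quasi-isogeny to $E^I$ that identifies $M_{A(M)}$ with $M$.
A matrix over $\mathcal O[1/p]$ that carries $M$ into $M'$ induces a homomorphism $A(M)\to A(M')$.
The dual of $A(M)$ is $A(M^\vee)$, where $M^\vee\subset H_K^I$ is the dual lattice for the product pairing.
An \emph{elementary matrix} is one that differs from the identity in one off-diagonal entry.

\begin{lemma}\label{lem:elementary}
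If $\gamma\in\GL_I(D)$ is a product of elementary matrices, then $A(\gamma M)\cong A(M)$.
\end{lemma}

\begin{proof}
The stabilizer of $M$ is open in $\GL_I(D)$, and $\mathcal O[1/p]$ is dense in $D$.
Approximating the off-diagonal entry of each factor, we find $\gamma'\in\GL_I(\mathcal O[1/p])$ with $\gamma'M=\gamma M$.
\end{proof}

\subsection{}
We write a $K$-linear endomorphism of $H_K^I$ as a matrix $u=(u_{ij})$ with entries in $\End_K(H_K)$.
For a strict partial order $\prec$ on $I$, let $U_\prec(K)$ be the group of those $u$ with
\[
u_{ii}=1,\qquad u_{ij}=0\quad\text{unless $i=j$ or $i\prec j$}.
\]
Let $U_\prec\subset U_\prec(K)$ be the subgroup of matrices with entries in $\End_W(H)$.
We call $u$ \emph{triangular} if it lies in $U_\prec$ for some $\prec$.

For $J\subset I$, put $J^c=I\setminus J$ and $u_J=(u_{ij})_{i,j\in J}$.
We say that $J$ is a \emph{lower set} if $i\prec j$ and $j\in J$ imply $i\in J$.
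In that case $u\mapsto u_J$ and $u\mapsto u_{J^c}$ are homomorphisms on $U_\prec(K)$.

We use two automorphisms of the group $\GL_K(H_K^I)$, defined by
\[
\varphi(u)=FuF^{-1}=V^{-1}uV,\qquad \langle ux,u^*y\rangle=\langle x,y\rangle .
\]
Thus $u^*$ is the inverse of the adjoint of $u$, and $u^{**}=u$.
The two automorphisms commute, because $\langle Fx,Fy\rangle=p\,\sigma\langle x,y\rangle$.
The first preserves $U_\prec(K)$.
The second takes $U_\prec(K)$ and $U_\prec$ to the corresponding groups for the opposite order.

\begin{lemma}\label{lem:model}
Let $u\in U_\prec$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item There is $b\in U_\prec(K)$ with $\varphi(b)=bu$.
The lattice $bH^I$ is a Dieudonn\'e lattice, and the isomorphism class of
\[
X(u):=A(bH^I)
\]
depends neither on $b$ nor on $\prec$.
\item The dual of $X(u)$ is isomorphic to $X(u^*)$.
\item To each lower set $J$ there is attached an abelian subvariety $X_J\subset X(u)$, compatibly with inclusions, such that
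\[
X_J\cong X(u_J),\qquad X(u)/X_J\cong X(u_{J^c}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $\End_K(H_K)=D\otimes_{\mathbb Q_p}K$, conjugation by $F$ is $1\otimes\sigma$.
Since $k$ is algebraically closed, $\varphi-1$ is surjective on this space.
We can therefore solve the equations
\[
\varphi(b_{ij})-b_{ij}=\sum_{i\preceq m\prec j}b_{im}u_{mj}\qquad(i\prec j)
\]
by induction on $j$.
This gives $b$.
As $\varphi(b)H^I=bH^I$, we have
\[
FbH^I=\varphi(b)FH^I\subset bH^I,\qquad VbH^I=V\varphi(b)H^I=bVH^I\subset bH^I.
\]
If $b'\in U_\prec(K)$ is another solution, then $b'b^{-1}$ is fixed by $\varphi$.
It is thus a unipotent triangular matrix over $D$, hence a product of elementary matrices, and Lemma~\ref{lem:elementary} applies.
If $u$ also lies in $U_{\prec'}$, we may choose $b$ for the intersection of the two orders, and this $b$ serves for both.

(ii) We have $\varphi(b^*)=b^*u^*$, and $b^*H^I$ is the lattice dual to $bH^I$.

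(iii) The matrices $b_J$ and $b_{J^c}$ are solutions for $u_J$ and $u_{J^c}$.
The maps $E^J\to E^I\to E^{J^c}$ induce an exact sequence
\[
0\longrightarrow b_JH^J\longrightarrow bH^I\longrightarrow b_{J^c}H^{J^c}\longrightarrow0,
\]
and hence homomorphisms $X(u_J)\to X(u)\to X(u_{J^c})$.
These form a short exact sequence on Dieudonn\'e modules and on all Tate modules away from $p$.
They therefore form a short exact sequence of abelian varieties.
We take for $X_J$ the image of $X(u_J)$, using the same $b$ for all $J$.
\end{proof}

Clearly $X(u)$ does not change if the index set is relabelled.

\subsection{}
In dimension at least two, every supersingular abelian variety has a triangular model.
Note that the next statement concerns $X$ itself, and not only its $p$-divisible group.

\begin{proposition}\label{prop:normal-form}
Let $X$ be a supersingular abelian variety of dimension $g\geq2$, and put $\ell=\ell(X)$.
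There is a partition of $I=\{1,\ldots,g\}$ into nonempty consecutive intervals $I_1,\ldots,I_\ell$ with the following property.
If $i\prec j$ means that $i\in I_r$ and $j\in I_s$ with $r<s$, then $X\cong X(u)$ for some $u\in U_\prec$.
\end{proposition}

\begin{proof}
Identify the isocrystal of $X$ with $H_K^g$.
For a suitable $m\in\mathbb Z$, the superspecial lattice $S=F^mH\oplus H^{g-1}$ satisfies $[M_X:S]=0$.
It defines an abelian variety that is $p$-power quasi-isogenous to $X$.
Since $g\geq2$, that variety is isomorphic to $E^g$ by \S\ref{sub:superspecial}.
Hence we may write
\[
X\cong A(M),\qquad M\subset H_K^I,\qquad [M:H^I]=0.
\]

Choose a filtration $0=M_0\subset\cdots\subset M_\ell=M$ with superspecial graded pieces, and choose the intervals so that $M_s/M_{s-1}\cong H^{I_s}$.
The isocrystal $H_K^I$ is semisimple.
So there is $\gamma\in\GL_g(D)$ such that, for all $s$,
\begin{equation}\label{eq:adapted}
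\gamma M_s\subset H_K^{I_1\cup\cdots\cup I_s},\quad\text{and the image of $\gamma M_s$ in $H_K^{I_s}$ is $H^{I_s}$}.
\end{equation}
In particular $[\gamma M:H^I]=0$, so the $K$-linear determinant of $\gamma$ is a unit.
By Gaussian elimination,
\[
\gamma=\operatorname{diag}(\delta,1,\ldots,1)\,\gamma_0,
\]
where $\delta\in D^\times$ and $\gamma_0$ is a product of elementary matrices.
The determinant of $\delta$ on $H_K$, which is its reduced norm, is then a unit.
Thus $\delta H=H$, and \eqref{eq:adapted} also holds for $\gamma_0$.
By Lemma~\ref{lem:elementary} we may replace $M$ by $\gamma_0M$, and so assume that \eqref{eq:adapted} holds with $\gamma=1$.

Choose $e\in H\setminus VH$.
Then $e,Ve$ is a basis of $H$, and $Ve,pe$ is a basis of $VH$.
Let $e_j$ be the copy of $e$ in the $j$-th factor.
For $j\in I_s$, lift $e_j\in H^{I_s}$ to $m_j\in M_s$.
Define a $K$-linear map $b$ by
\[
b(e_j)=m_j,\qquad b(Ve_j)=Vm_j.
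\]
Then $b\in U_\prec(K)$ and $bH^I=M$.
Moreover $bVH^I\subset VM$, with equality because both lattices have colength $g$ in $M$.
Therefore
\[
\varphi(b)H^I=V^{-1}bVH^I=M=bH^I.
\]
So $u=b^{-1}\varphi(b)$ lies in $U_\prec$, and $X\cong X(u)$.
\end{proof}

\subsection{}
We now translate Proposition~\ref{prop:duality} into matrices.
One equivalence dualizes a diagonal block and replaces the off-diagonal block by any other.

\begin{proposition}\label{prop:move}
Let $J\subset I$ be a lower set for two partial orders $\prec$ and $\prec'$.
Let $u\in U_\prec$ and $u'\in U_{\prec'}$ satisfy
\[
u'_J=(u_J)^*,\qquad u'_{J^c}=u_{J^c}.
\]
Then $X(u)$ and $X(u')$ are twisted derived equivalent.
\end{proposition}

\begin{proof}
With respect to $I=J\sqcup J^c$, we can write
\[
u=\begin{pmatrix}c&x\\0&z\end{pmatrix},\qquad
u'=\begin{pmatrix}c^*&x'\\0&z\end{pmatrix},\qquad
(u')^*=\begin{pmatrix}c&0\\y&z^*\end{pmatrix}.
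\]
On the index set $J^c\sqcup J\sqcup J^c$, consider
\[
w=\begin{pmatrix}z^*&y&0\\0&c&x\\0&0&z\end{pmatrix}.
\]
Its three diagonal blocks are triangular.
Hence $w$ is triangular for the order obtained by placing the three parts one after another.
Let $A=X(w)$.
Let $A_1\subset A_2\subset A$ be the subvarieties attached to the first part and to the union of the first two parts.
Lemma~\ref{lem:model} gives
\[
A_1\cong X(z^*),\qquad A_2\cong X\bigl((u')^*\bigr),\qquad A/A_1\cong X(u),\qquad A/A_2\cong X(z).
\]
By part (ii) of that lemma, $\widehat{A_1}\cong A/A_2$ and $\widehat{A_2}\cong X(u')$.
Now apply Proposition~\ref{prop:duality}.
\end{proof}

\section{Proof of Theorem \ref{thm:two-sided}}\label{sec:proof}

\subsection{}\label{sub:orders}
We order the binary words of each given length by the recursive rules
\begin{equation}\label{eq:gray}
1w<0w',\qquad 0w<0w'\iff w<w',\qquad 1w<1w'\iff w>w'.
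\end{equation}
This is a total order.
Fix $n\geq0$ and put $\Omega=\{0,1\}^n$.
For $\omega=\omega_1\cdots\omega_n\in\Omega$ and $0\leq t\leq n$, set
\[
\lambda_t(\omega)=\omega_t\omega_{t-1}\cdots\omega_1,\qquad
\rho_t(\omega)=\omega_{t+1}\omega_{t+2}\cdots\omega_n .
\]
Let $I$ be a finite set with an arbitrary map $\varepsilon:I\to\Omega$.
We abbreviate $\lambda_t(\varepsilon(i))$ to $\lambda_t(i)$, and likewise for $\rho_t$.
Define strict partial orders $\prec_0,\ldots,\prec_n$ on $I$ by
\[
i\prec_tj\iff \varepsilon(i)\neq\varepsilon(j),\quad \lambda_t(i)\leq\lambda_t(j),\quad\text{and}\quad\rho_t(i)\leq\rho_t(j).
\]
Write $U_t=U_{\prec_t}$.
Thus $\prec_0$ compares the words $\varepsilon(i)$, while $\prec_n$ compares the same words read backwards.

\begin{proposition}\label{prop:superposition}
For all $u\in U_0$ and $v\in U_n$, one has $d(X(u),X(v))\leq n$.
\end{proposition}

\begin{proof}
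For $1\leq t\leq n$, let $J_t$ be the set of $i\in I$ such that the $t$-th letter of $\varepsilon(i)$ is $1$.
We have
\[
\rho_{t-1}(\omega)=\omega_t\,\rho_t(\omega),\qquad \lambda_t(\omega)=\omega_t\,\lambda_{t-1}(\omega).
\]
By the first rule in \eqref{eq:gray}, $J_t$ is a lower set for both $\prec_{t-1}$ and $\prec_t$.
By the second rule, these two orders agree on $J_t^c$.
By the third, for $i,j\in J_t$ with $\varepsilon(i)\neq\varepsilon(j)$,
\[
\begin{aligned}
i\prec_{t-1}j&\iff\lambda_{t-1}(i)\leq\lambda_{t-1}(j)\ \text{ and }\ \rho_t(i)\geq\rho_t(j),\\
i\prec_tj&\iff\lambda_{t-1}(i)\geq\lambda_{t-1}(j)\ \text{ and }\ \rho_t(i)\leq\rho_t(j).
\end{aligned}
\]
So the two orders are opposite on $J_t$.
It follows that the formula
\[
\theta_t(x)=(x_{J_t})^*\oplus x_{J_t^c}
\]
defines maps $U_{t-1}\to U_t$ and $U_t\to U_{t-1}$.

Let $\Gamma$ be the set of $(x_0,\ldots,x_n)\in U_0\times\cdots\times U_n$ such that
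\[
(x_t)_{J_t}=\bigl((x_{t-1})_{J_t}\bigr)^*,\qquad (x_t)_{J_t^c}=(x_{t-1})_{J_t^c}\qquad(1\leq t\leq n).
\]
By Proposition~\ref{prop:move}, each element of $\Gamma$ gives a derived isogeny $X(x_0),\ldots,X(x_n)$.
Restriction to $J_t$ and to $J_t^c$ is multiplicative on both $U_{t-1}$ and $U_t$, and $*$ is multiplicative.
Therefore \emph{$\Gamma$ is a group}.

Put $r_0=u$ and $r_t=\theta_t(r_{t-1})$, so that $(r_0,\ldots,r_n)\in\Gamma$.
The operation $*$ preserves block diagonal shapes.
By induction, the $(i,j)$ entry of $r_t$ thus vanishes unless the first $t$ letters of $\varepsilon(i)$ and $\varepsilon(j)$ agree.
Indices with the same word are incomparable for $\prec_n$, so $r_n=1$.

Similarly, put $s_n=v$ and $s_{t-1}=\theta_t(s_t)$.
Since $*$ is an involution, $(s_0,\ldots,s_n)\in\Gamma$.
The $(i,j)$ entry of $s_t$ vanishes unless the last $n-t$ letters of $\varepsilon(i)$ and $\varepsilon(j)$ agree, so $s_0=1$.

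The product $(r_0s_0,\ldots,r_ns_n)$ is an element of $\Gamma$ that begins with $u$ and ends with $v$.
\end{proof}

\subsection{}
Proposition~\ref{prop:superposition}, with $\varepsilon$ injective, already gives the bound $\lceil\log_2g\rceil$.
For the bound in terms of superspecial lengths, the sizes of the fibres of $\varepsilon$ must fit the block sizes of $X$ and of $Y$ at the same time.
The next lemma provides such sizes.
For a function $\mu$ on a finite set, the \emph{mass} of a subset is the sum of the values of $\mu$ on it.

\begin{lemma}\label{lem:cutting}
Let $\Omega$ be a finite set with two total orders $<_1$ and $<_2$.
Let $g\geq1$, and let $B_1,B_2\subset\{1,\ldots,g-1\}$ satisfy
\[
|B_1|+|B_2|<|\Omega|.
\]
Then there is a function $\mu:\Omega\to\mathbb Z_{\geq0}$ of total mass $g$ such that, for $\nu=1,2$, each element of $B_\nu$ is the mass of an initial segment of $(\Omega,<_\nu)$.
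\end{lemma}

\begin{proof}
We may assume that $\kappa=|B_1|+|B_2|$ is positive.
We first find a real solution.
Let $\Delta$ be the simplex of functions $\mu:\Omega\to\mathbb R_{\geq0}$ of total mass $g$.
For $\mu\in\Delta$, cut $[0,g]$ into closed intervals $\Lambda_{\nu,\omega}(\mu)$ of lengths $\mu(\omega)$, arranged according to $<_\nu$.
Fix $0<\eta<1$.
For $m\in B_\nu$, put
\[
f_{\nu,m,\omega}(\mu)=\frac{1}{2\eta}\operatorname{length}\bigl(\Lambda_{\nu,\omega}(\mu)\cap[m-\eta,m+\eta]\bigr).
\]
These functions are continuous and nonnegative, and their sum over $\omega$ is $1$.
Moreover $f_{\nu,m,\omega}(\mu)=0$ if $\mu(\omega)=0$.
Hence
\[
f(\mu)(\omega)=\frac g\kappa\sum_{\nu=1,2}\ \sum_{m\in B_\nu}f_{\nu,m,\omega}(\mu)
\]
defines a continuous map $f:\Delta\to\Delta$ that sends each face into itself.
Such a map is surjective: on $\partial\Delta$ it is linearly homotopic to the identity, so it has degree one.

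Choose $\mu$ such that $f(\mu)$ is the constant function $g/|\Omega|$.
Then
\[
f_{\nu,m,\omega}(\mu)\leq\kappa/|\Omega|<1
\]
for all $\nu$, $m$ and $\omega$.
So $[m-\eta,m+\eta]$ is not contained in any single interval $\Lambda_{\nu,\omega}(\mu)$.
This means that some initial segment for $<_\nu$ has mass within $\eta$ of $m$.
There are finitely many initial segments and $\Delta$ is compact.
Letting $\eta\to0$, we obtain a real solution $\mu$.

For each $\nu$, choose initial segments whose masses are the elements of $B_\nu$.
They cut $\Omega$ into blocks of integer mass.
Form the bipartite multigraph whose vertices are the blocks of the two partitions, with one edge for each $\omega\in\Omega$, joining the two blocks that contain $\omega$.
A vertex cannot meet exactly one edge with $\mu(\omega)\notin\mathbb Z$.
So if such edges exist, they contain a cycle, necessarily of even length.
Increase and decrease $\mu$ alternately along this cycle at the same rate, stopping as soon as one of the values becomes an integer.
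This preserves nonnegativity and the masses of the blocks, and it reduces the number of nonintegral values.
Repeating the process gives an integral solution.
\end{proof}

\subsection{The upper bound}
Let $n\geq0$ satisfy
\[
2^n\geq\min\{g,\ \ell(X)+\ell(Y)-1\}.
\]
By Proposition~\ref{prop:normal-form}, write $X\cong X(u)$ and $Y\cong X(v)$, with partitions $(I_s)$ and $(I'_s)$ of $\{1,\ldots,g\}$.
Put
\[
B_1=\{\max I_s:1\leq s<\ell(X)\},\qquad B_2=\{\max I'_s:1\leq s<\ell(Y)\}.
\]
On $\Omega=\{0,1\}^n$, let $<_1$ be the order \eqref{eq:gray}, and let $<_2$ be the order obtained from it by reversing words.
There is a function $\mu$ as in the conclusion of Lemma~\ref{lem:cutting}.
Indeed, if $2^n\geq\ell(X)+\ell(Y)-1$, then the lemma applies.
If $2^n\geq g$, we can take the indicator function of any subset with $g$ elements.

Choose a set $I$ and a map $\varepsilon:I\to\Omega$ whose fibre over $\omega$ has $\mu(\omega)$ elements.
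Enumerate $I$ so that $\varepsilon$ is nondecreasing for $<_1$, and use this enumeration to index $u$ by $I$.
Each set $I_1\cup\cdots\cup I_s$ is then the preimage of an initial segment for $<_1$.
Consequently $i\prec_0j$ whenever $i\in I_r$ and $j\in I_s$ with $r<s$.
This shows that $u\in U_0$.
In the same way, we index $v$ by $I$ using a second enumeration, for which $\varepsilon$ is nondecreasing for $<_2$.
Then $v\in U_n$.
Proposition~\ref{prop:superposition} gives $d(X,Y)\leq n$.

\subsection{The lower bound}
The following proposition completes the proof of Theorem~\ref{thm:two-sided}.

\begin{proposition}\label{prop:lower}
For supersingular abelian varieties $X$ and $Y$ of positive dimension, one has
\[
d(X,Y)\geq\max\left\{\left|\log_2\frac{\ell(X)}{\ell(Y)}\right|,\ \left|\log_2\frac{a(X)}{a(Y)}\right|\right\}.
\]
\end{proposition}

\begin{proof}
Consider one equivalence $D^b(X,\alpha)\simeq D^b(X',\alpha')$, where $X'$ is any abelian variety.
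It is a Fourier--Mukai functor by \cite[Theorem~1.1]{CanonacoStellari2007}.
Let $\mathscr X$ and $\mathscr X'$ be $\mathbb G_m$-gerbes of classes $\alpha$ and $\alpha'$.
By Olsson's theorem \cite[Theorem~1.9]{Olsson}, the identity components $\Aut^0_{\mathscr X}$ and $\Aut^0_{\mathscr X'}$ of their automorphism groups are isomorphic.
Call this group $A$.
Olander \cite[Theorem~3.2 and the proof of Corollary~3.4]{Olander2026} shows, with no restriction on the orders of the Brauer classes, that there are exact sequences
\[
0\longrightarrow\widehat X\longrightarrow A\longrightarrow X\longrightarrow0,\qquad
0\longrightarrow\widehat{X'}\longrightarrow A\longrightarrow X'\longrightarrow0.
\]
So $A$ is a supersingular abelian variety, and $X'$ is supersingular as well.
For $f=\ell$ or $f=a$, Lemma~\ref{lem:invariants} gives
\[
f(X')\leq f(A)\leq f(\widehat X)+f(X)=2f(X).
\]
Along a derived isogeny of length $n$ from $X$ to $Y$, we therefore get $f(Y)\leq2^nf(X)$.
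By symmetry, $f(X)\leq2^nf(Y)$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:superspecial}}
Take $Y=E^g$ in Theorem~\ref{thm:two-sided}.
Since $\ell(E^g)=1$ and $d(X,E^g)$ is an integer, the formula follows.
In particular, $d(X,E^g)\leq1$ if and only if $\ell(X)\leq2$.
By Lemma~\ref{lem:height}, this holds if and only if $S\subset M_X\subset V^{-1}S$ for some superspecial lattice $S$.
By \S\ref{sub:superspecial}, this says that $X$ is a quotient of $E^g$ by a subgroup scheme of its Frobenius kernel.\qed

\section{Examples attaining the bounds}\label{sec:examples}

\subsection{}\label{sub:cyclic}
We recall a standard example.
For $m\geq1$, let $M$ be the free $W$-module with basis $x_i$, $i\in\mathbb Z/2m\mathbb Z$, and set
\[
Fx_i=\begin{cases}x_{i+1},&0\leq i<m,\\ p\,x_{i+1},&m\leq i<2m,\end{cases}
\qquad V=pF^{-1}.
\]
Then $F^{2m}x_i=p^mx_i$, so $M$ is supersingular.
The submodule $FM+VM$ is spanned by $px_0,x_1,\ldots,x_{2m-1}$, so $a(M)=1$.
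Embedding $M$ in $H_K^m$, we obtain a supersingular abelian variety $C_m=A(M)$ of dimension $m$ and $a$-number one.
Lemma~\ref{lem:invariants} shows that $\ell(C_m)=m$.

\subsection{Proof of Theorem \ref{thm:main}}
The inequality is part of Theorem~\ref{thm:two-sided}.
If $a(X)=1$, then Proposition~\ref{prop:lower} gives $d(X,E^g)\geq\log_2g$, since $a(E^g)=g$.
Hence $d(X,E^g)=\lceil\log_2g\rceil$.
Such an $X$ exists in every dimension and characteristic by \S\ref{sub:cyclic}.\qed

\subsection{}
For prescribed superspecial lengths, the upper bound of Theorem~\ref{thm:two-sided} is within one step of the best possible in large dimension.

\begin{proposition}\label{prop:near-sharp}
Let $r\geq s\geq1$ be integers.
For all sufficiently large $g$, there are supersingular abelian varieties $X$ and $Y$ of dimension $g$ with $\ell(X)=r$, $\ell(Y)=s$ and
\[
d(X,Y)\geq\lceil\log_2r\rceil\geq\lceil\log_2(r+s-1)\rceil-1.
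\]
\end{proposition}

\begin{proof}
Write $g=qr+r'$ with $q\geq1$ and $0\leq r'<r$.
Put $C_0=0$ and
\[
X=C_r^{\,q}\times C_{r'},\qquad Y=C_s\times E^{g-s}.
\]
The superspecial length of a product is the maximum of the lengths of the factors, as one sees from Lemma~\ref{lem:invariants} and product filtrations.
So $\ell(X)=r$ and $\ell(Y)=s$.
The ratio
\[
\frac{a(Y)}{a(X)}=\frac{g-s+1}{\lceil g/r\rceil}
\]
exceeds $r-1$ for large $g$.
Proposition~\ref{prop:lower} then gives $2^{d(X,Y)}\geq r$.
The second inequality holds because $r+s-1<2r$.
\end{proof}

\begin{remark}\label{rem:open}
We have determined the maximum of $d$ in each dimension, and the distance from every variety to $E^g$.
We have not determined $d(X,Y)$ for an arbitrary pair.
In particular, we do not decide whether two very general supersingular abelian varieties are at distance $\lceil\log_2g\rceil$, or whether the gap of one step in Proposition~\ref{prop:near-sharp} can be closed.
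\end{remark}

\end{document}
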